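\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{recollection}[proposition]{Recollection}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{nul}[proposition]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\hG}{\mathrm{h}G}
\newcommand{\Ani}{\mathbf{Ani}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Et}{\Pi^{\textup{\'et}}_{\infty}}
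\newcommand{\hq}{/\!\!/}
\newcommand{\prolim}{\mathop{\textup{``lim''}}}
\newcommand{\fMap}{\underline{\operatorname{Map}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator*{\colim}{colim}

\title[A short proof of the real Section Conjecture]{A short proof of the real Section Conjecture\\ in \'etale homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holzschuh proved the pro-$2$ Section Conjecture in \'etale homotopy theory for equivariantly triangulable varieties over $\R$ by reducing it to the Sullivan Conjecture.
We prove it from the Eilenberg--Moore theorem and the localisation theorem of Smith theory.
The argument includes a short proof of the Sullivan Conjecture for a group of prime order acting on a finite complex, which uses neither power operations nor the Segal Conjecture.
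It applies to every scheme of finite type over $\R$.
A transfer then gives the full real Section Conjecture, with no nilpotence hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the recovery of the real points of a variety from its \'etale homotopy type.
The setting is as follows.

\begin{nul}
Let $X$ be a scheme of finite type over $\R$.
We give $X(\R)$ and $X(\C)$ their analytic topologies and write $\Et(X)$ for the profinite \'etale homotopy type of $X$.
It comes with a map to $\Et(\R)=\B\Gal(\C/\R)$ whose fibre is $\Et(X_{\C})$.
\end{nul}

\subsection{The real Section Conjecture}

Grothendieck's Section Conjecture predicts that the rational points of a proper hyperbolic curve over a number field correspond to the conjugacy classes of splittings of its fundamental exact sequence.
Over $\R$, points have to be replaced by connected components of $X(\R)$.
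The resulting statement is a theorem of Mochizuki \cite{Mochizuki}, and Wickelgren \cite{Wickelgren} proved a version of it for the geometrically pro-$2$ fundamental group.

\subsection{The Section Conjecture in \'etale homotopy theory}

In higher dimensions one asks instead for sections of $\Et(X)\to\Et(\R)$.
Completing the fibre of this map at $2$ gives the geometrically pro-$2$ homotopy type $\Et(X)^{\wedge}_{(2)}\to\Et(\R)$.
In both cases the sections form a profinite anima, and there are canonical maps
\[
X(\R)\longrightarrow \fMap_{\Et(\R)}\bigl(\Et(\R),\Et(X)\bigr)\longrightarrow \fMap_{\Et(\R)}\bigl(\Et(\R),\Et(X)^{\wedge}_{(2)}\bigr),
\]
which we recall in \S\ref{subsec:sections}.
Following \cite{Holzschuh}, we say that $X$ satisfies the \emph{Section Conjecture} if the first map is bijective on $\pi_0$, and the \emph{pro-$2$ Section Conjecture} if the composite is.

\subsection{Overview of results}

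We give new proofs of the two main theorems of \cite{Holzschuh}, in the following form.

\begin{maintheorem}\label{thm:A}
For every scheme $X$ of finite type over $\R$, the canonical map
\[
X(\R)^{\wedge}_2\longrightarrow \fMap_{\Et(\R)}\bigl(\Et(\R),\Et(X)^{\wedge}_{(2)}\bigr)
\]
is an equivalence of $2$-profinite anima.
Hence $X$ satisfies the pro-$2$ Section Conjecture.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
For every scheme $X$ of finite type over $\R$, the canonical map
\[
X(\R)^{\wedge}_2\longrightarrow \fMap_{\Et(\R)}\bigl(\Et(\R),\Et(X)\bigr)^{\wedge}_2
\]
is an equivalence of $2$-profinite anima.
Hence $X$ satisfies the Section Conjecture.
\end{maintheorem}

In \cite{Holzschuh} both theorems assume that $X(\C)$ is a finite-dimensional equivariant CW complex, and Theorem~\ref{thm:B} assumes in addition that $\Et(X_\C)$ is pronilpotent.
The general case of Theorem~\ref{thm:B} is left open there.

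All the difficulty of Theorem~\ref{thm:A} lies in the following statement, which \cite{Holzschuh} quotes from \cite[Lecture 30]{LurieSC}.
Our main contribution is a short proof of it.

\begin{maintheorem}[Sullivan Conjecture]\label{thm:C}
Let $G$ be a group of prime order $p$ and $K$ a finite $G$-CW complex.
Then $(K^G)^{\wedge}_p\to (K^{\wedge}_p)^{\hG}$ is an equivalence of $p$-profinite anima.
\end{maintheorem}

Here is the idea.
The localisation theorem says that $K^G\to K$ is an isomorphism on equivariant $\F_p$-cohomology once a generator $t\in\HH^2(\B G)$ is inverted.
It suffices to show the same for $Z^{\hG}\to Z$, where $Z=K^\wedge_p$.
By the Eilenberg--Moore theorem, the $p$-profinite $G$-anima $Z$ with this property are closed under all limits.
Now $K^{\wedge}_p$ is a limit of completions of cyclic powers $L^{p}$ of finite complexes $L$.
For these, $Z^{\hG}\to Z$ is the completion of the diagonal $L\to L^{p}$, to which the localisation theorem applies again.

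\subsection{Related work}

The formulation of Theorems~\ref{thm:A} and~\ref{thm:B} and the reduction of Theorem~\ref{thm:A} to the Sullivan Conjecture are due to Holzschuh \cite{Holzschuh}, who builds on Quick's description of sections as homotopy fixed points \cite{Quick}.
P\'al used Smith theory to prove the real Section Conjecture for fundamental groups in many cases \cite{PalSmith}.
He also showed that homotopy fixed points separate the components of $X(\R)$ when $X$ is smooth and either affine or projective \cite{PalHomotopy}.
The passage to finite covers in \S\ref{subsec:transfer} is modelled on the use of neighbourhoods of a section in anabelian geometry; see \cite{Stix}.

The Sullivan Conjecture was proved by Miller \cite{Miller} for trivial actions, and in general by Dwyer--Miller--Neisendorfer \cite{DMN}, Lannes \cite{Lannes} and Carlsson \cite{Carlsson}.
Carlsson uses the Segal Conjecture.
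The other proofs use the homological algebra of unstable modules over the Steenrod algebra, as does Strom's simplification of Miller's proof \cite{Strom}.

The idea of working with $p$-finite anima, where the Eilenberg--Moore theorem holds unconditionally, goes back to Dror Farjoun--Smith \cite{DS} and Morel \cite{Morel}.
The form in which we use it, that cochains turn limits into colimits, is taken from Lurie's course \cite{LurieSC}.
These authors combine it with the exactness and multiplicativity of Lannes' functor $T$.
We combine it with inverting $t$, for which both properties are formal.
That localised equivariant cohomology, with its Steenrod operations, determines the cohomology of the fixed points is due to Dwyer--Wilkerson \cite{DW}.

The closest recent work is that of Burklund--Subramanian \cite{BS}, who also study the Tate construction on cochains as a commutative algebra.
They develop a theory of perfect $\mathbf{E}_\infty$-algebras and tilting from the Dyer--Lashof algebra.
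With it they deduce the nilpotent case of the Sullivan Conjecture from the Segal Conjecture for $C_p$, of which Nikolaus \cite{Nikolaus} has given a short proof.
The argument below needs none of this machinery and no nilpotence hypothesis.
Its ingredients are all classical.
What we have not found elsewhere is the observation that the localisation theorem passes through the cobar resolution and thereby proves the conjecture.

\subsection{Linear overview}

Section~\ref{sec:profinite} proves Theorem~\ref{thm:C}.
The general facts about profinite anima that we quote are listed in Recollection~\ref{rec:profinite}; the Eilenberg--Moore and localisation theorems are proved in the forms needed.
Section~\ref{sec:etale} describes \'etale sections in terms of a finite complex with an involution.
Section~\ref{sec:proofs} contains the transfer argument, which is needed only for Theorem~\ref{thm:B}, and concludes.

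\subsubsection*{Notation and Conventions}
\begin{enumerate}
\item We work with $\infty$-categories as in \cite{HTT} and write $\Ani$ for the $\infty$-category of anima (homotopy types). Tensor products of cochain complexes are derived.
\item Throughout, $p$ is a prime and $G$ is a group of order $p$. Cochains $\Ch^*$ and cohomology $\HH^*$ have coefficients in $\F_p$ unless others are shown. An \emph{$\F_p$-equivalence} is a map inducing an isomorphism on $\HH^*$.
\item A \emph{$G$-object} is a functor out of $\B G$. Its limit is written $Z^{\hG}$ and its colimit $Z\hq G$. The notation $K^G$ always means the fixed points of an action on a set or topological space.
\end{enumerate}

\section{Profinite homotopy theory and the Sullivan Conjecture}\label{sec:profinite}

\subsection{Profinite anima}

An anima is \emph{$\pi$-finite} if it is truncated and has finitely many components and finite homotopy groups.
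It is \emph{$p$-finite} if these groups are moreover $p$-groups.
The full subcategories $\Ani_p\subset\Ani_\pi\subset\Ani$ so defined are closed under finite limits.
Objects of $\Pro(\Ani_\pi)$ and $\Pro(\Ani_p)$ are called \emph{profinite} and \emph{$p$-profinite anima}.
For $Z=\prolim_\alpha Y_\alpha$ one puts $\Ch^*(Z)=\colim_\alpha \Ch^*(Y_\alpha)$.

\begin{recollection}\label{rec:profinite}
We use the following standard facts; a general reference is \cite[Appendix E]{SAG}.
\begin{enumerate}
\item\label{it:limits} If $\mathcal{C}$ is essentially small and has finite limits, then $\Pro(\mathcal{C})$ has all small limits. A functor from $\Pro(\mathcal{C})^{\mathrm{op}}$ to a presentable $\infty$-category preserves small colimits provided it preserves filtered colimits and its restriction to $\mathcal{C}^{\mathrm{op}}$ preserves finite colimits \cite[5.5.1.9]{HTT}.
\item\label{it:completion} An anima or profinite anima $K$ has completions $K\to K^\wedge\to K^\wedge_p$, which prorepresent $\Map(K,-)$ on $\Ani_\pi$ and on $\Ani_p$. Both maps are $\F_p$-equivalences, since $\mathrm{K}(\F_p,n)$ is $p$-finite.
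\item\label{it:whitehead} An $\F_p$-equivalence of $p$-profinite anima is an equivalence \cite[3.3.15]{DAG}. This reflects the fact that a connected $p$-finite anima is a finite tower of principal fibrations with fibres $\mathrm{K}(\F_p,n)$.
\item\label{it:serre} The cohomology of a $\pi$-finite anima is finite-dimensional in each degree. If the anima is simply connected with homotopy groups of order prime to $p$, it is the cohomology of a point \cite{Serre}.
\item\label{it:pi0} For a profinite anima $Z=\prolim_\alpha Y_\alpha$, the components of the underlying anima $\lim_\alpha Y_\alpha$ form the profinite set $\pi_0Z=\lim_\alpha\pi_0Y_\alpha$. This is the spectrum of $\HH^0(Z)$, so $\F_p$-equivalences are bijective on $\pi_0$.
\end{enumerate}
\end{recollection}

\subsection{Group actions}

Let $\cA$ be either $\Ani_p$ or $\Ani_\pi$.
The forgetful functor $U$ from $G$-objects of $\Pro(\cA)$ to $\Pro(\cA)$ has a right adjoint $\Coind$.
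It sends $L$ to the product $L^p$, with $G$ permuting the factors cyclically.
Since right adjoints compose, the diagonal identifies $L$ with $\Coind(L)^{\hG}$.

\begin{lemma}[cobar resolution]\label{lem:cobar}
Every $G$-object $Z$ of $\Pro(\cA)$ is the limit of a cosimplicial $G$-object with $n$-th term $\Coind((UZ)^{p^n})$.
\end{lemma}

\begin{proof}
The monad $\Coind\circ\, U$ gives an augmented cosimplicial object $Z\to(\Coind\circ\, U)^{\bullet+1}Z$ with the stated terms.
After applying $U$ it is split, hence a limit diagram.
Limits in a functor category are detected objectwise.
\end{proof}

The next lemma is a variant of \cite[E.6.5.1]{SAG}.

\begin{lemma}\label{lem:pro}
The functor $\Pro(\Fun(\B G,\cA))\to\Fun(\B G,\Pro(\cA))$ is an equivalence.
\end{lemma}

\begin{proof}
On $n$-truncated $G$-anima, $(-)^{\hG}$ can be computed as the limit over a finite skeleton of $\B G$ depending only on $n$.
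It therefore commutes with their filtered colimits.
So for $G$-objects $Y_\alpha$ and $Y$ of $\cA$ we have
\[
\Map(\prolim_\alpha Y_\alpha,Y)^{\hG}\simeq\colim_\alpha\Map(Y_\alpha,Y)^{\hG},
\]
which shows that the functor is fully faithful.
It preserves limits by \ref{rec:profinite}(\ref{it:limits}), and its image contains every $\Coind(\prolim_\alpha L_\alpha)=\lim_\alpha\Coind(L_\alpha)$.
By Lemma~\ref{lem:cobar} it is essentially surjective.
\end{proof}

\begin{nul}\label{nul:levelwise}
We may thus write any $G$-object of $\Pro(\cA)$ as $Z=\prolim_\alpha Y_\alpha$ for $G$-objects $Y_\alpha$ of $\cA$.
Both $Y_\alpha^{\hG}$ and $Y_\alpha\hq G$ lie in $\cA$, the former because it is a finite limit and the latter because $G$ is a $p$-group. We have
\[
Z^{\hG}=\prolim_\alpha Y_\alpha^{\hG}\qquad\text{and}\qquad Z\hq G=\prolim_\alpha\, (Y_\alpha\hq G).
\]
Put $\HH^n_G(Z)=\HH^n(Z\hq G)=\pi_0\bigl(\Map(Z,\mathrm{K}(\F_p,n))^{\hG}\bigr)$.
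The last expression shows that $\HH^*_G(K^\wedge_p)=\HH^*_G(K)$ for every $G$-anima $K$.
\end{nul}

\subsection{Localised cochains}

We start with the case of Dwyer's convergence theorem \cite{Dwyer} that we need.

\begin{proposition}[Eilenberg--Moore]\label{prop:EM}
For maps $f\colon A\to B$ and $E\to B$ of $p$-finite anima, the map
\[
\Ch^*(A)\otimes_{\Ch^*(B)}\Ch^*(E)\longrightarrow\Ch^*(A\times_BE)
\]
is an equivalence.
\end{proposition}

\begin{proof}
We may assume that $B$ is connected.
For a local system $M$ of complexes of $\F_p$-vector spaces on $B$, consider
\[
\theta_M\colon \Ch^*(A)\otimes_{\Ch^*(B)}\Ch^*(B,M)\longrightarrow\Ch^*(A,f^*M).
\]
Both sides are exact in $M$, and $\theta_{\F_p}$ is an equivalence.
A finite-dimensional $\F_p$-representation of the finite $p$-group $\pi_1B$ is an iterated extension of trivial ones.
Hence $\theta_M$ is an equivalence whenever the stalks of $M$ have finite-dimensional total cohomology.

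The map in the statement is $\theta_M$ for the local system $M\colon b\mapsto\Ch^*(E_b)$ of cochains on the fibres.
By \ref{rec:profinite}(\ref{it:serre}), the previous paragraph applies to each truncation $\tau^{\le j}M$.
Cochains on $A$ or $B$ with coefficients in $\tau^{>j}M$ have cohomology only in degrees $>j$, so
\[
\Ch^*(B,M)=\colim_j\Ch^*(B,\tau^{\le j}M),\qquad \Ch^*(A,f^*M)=\colim_j\Ch^*(A,f^*\tau^{\le j}M).
\]
Tensor products preserve colimits.
Thus $\theta_M=\colim_j\theta_{\tau^{\le j}M}$ is an equivalence.
\end{proof}

\begin{definition}
Fix a generator $t\in\HH^2(\B G)$.
Let $\Lambda=\Ch^*(\B G)[t^{-1}]$, which is an $\mathbf{E}_\infty$-algebra over $\Ch^*(\B G)$ \cite[VIII.2.2]{EKMM}.
For a $p$-profinite $G$-anima $Z$, put
\[
\Phi(Z)=\Ch^*(Z\hq G)\otimes_{\Ch^*(\B G)}\Lambda .
\]
This is an $\mathbf{E}_\infty$-algebra over $\Lambda$ with cohomology $\HH^*_G(Z)[t^{-1}]$.
A $G$-map is a \emph{$\Phi$-equivalence} if $\Phi$ sends it to an equivalence.
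\end{definition}

We need three properties of $\Phi$.

\begin{corollary}\label{cor:limits}
The functor $\Phi$ sends small limits of $p$-profinite $G$-anima to colimits of $\mathbf{E}_\infty$-algebras over $\Lambda$.
\end{corollary}

\begin{proof}
Base change preserves colimits, so it is enough to treat $Z\mapsto\Ch^*(Z\hq G)$, with values in $\mathbf{E}_\infty$-algebras over $\Ch^*(\B G)$.
By Lemma~\ref{lem:pro} and \ref{nul:levelwise}, this functor is the extension by filtered colimits of its restriction to $p$-finite $G$-anima.
By \ref{rec:profinite}(\ref{it:limits}) we need only check finite limits of these.
The point goes to the initial algebra $\Ch^*(\B G)$.
The functor $(-)\hq G$ preserves pullbacks and $p$-finiteness, so pullbacks go to pushouts by Proposition~\ref{prop:EM}.
\end{proof}

\begin{lemma}[localisation theorem, {\cite{Borel}}]\label{lem:localisation}
For a finite $G$-CW complex $K$, the map $(K^G)^\wedge_p\to K^\wedge_p$ is a $\Phi$-equivalence.
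\end{lemma}

\begin{proof}
As $G$ has prime order, $K$ is obtained from $K^G$ by attaching free cells $G\times D^n$.
So $\HH^*_G(K,K^G)$ vanishes above the dimension of $K$ and becomes zero when $t$ is inverted.
By \ref{nul:levelwise}, completion does not change $\HH^*_G$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $F\to F'$ be a map of $p$-profinite anima.
If it is a $\Phi$-equivalence for the trivial $G$-actions, then it is an equivalence.
\end{lemma}

\begin{proof}
By the K\"unneth formula, $\HH^*_G(F)[t^{-1}]=\HH^*(F)\otimes_{\F_p}\HH^*(\B G)[t^{-1}]$, naturally in $F$.
The second factor is nonzero because $t$ is not nilpotent.
So the map is an $\F_p$-equivalence, and \ref{rec:profinite}(\ref{it:whitehead}) applies.
\end{proof}

\subsection{Proof of the Sullivan Conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Call a $p$-profinite $G$-anima $Z$ \emph{localising} if the counit $Z^{\hG}\to Z$, with the trivial action on its source, is a $\Phi$-equivalence.
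Forming homotopy fixed points and imposing the trivial action both preserve limits.
By Corollary~\ref{cor:limits}, any limit of localising objects is therefore localising.

Let $L$ be a finite simplicial set.
Then $L^p$ with the cyclic action realises to a finite $G$-CW complex whose fixed locus is the diagonal.
The $G$-map $(L^p)^\wedge_p\to\Coind(L^\wedge_p)$ is an equivalence by the K\"unneth formula and \ref{rec:profinite}(\ref{it:whitehead}).
The counit of $\Coind(L^\wedge_p)$ is the diagonal $L^\wedge_p\to\Coind(L^\wedge_p)$, so it is the completion of the inclusion $(L^p)^G\subset L^p$.
By Lemma~\ref{lem:localisation}, $\Coind(L^\wedge_p)$ is localising.

Each power $K^{p^n}$ has the homotopy type of a finite simplicial set, and $(K^{p^n})^\wedge_p\simeq(K^\wedge_p)^{p^n}$ by the K\"unneth formula again.
So Lemma~\ref{lem:cobar} writes $K^\wedge_p$ as a limit of localising objects, and $K^\wedge_p$ is localising.
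This says that the second map in
\[
(K^G)^\wedge_p\longrightarrow (K^\wedge_p)^{\hG}\longrightarrow K^\wedge_p
\]
is a $\Phi$-equivalence.
So is the composite, by Lemma~\ref{lem:localisation}.
Hence the first map is a $\Phi$-equivalence, and it is an equivalence by Lemma~\ref{lem:trivial}.
\end{proof}

\section{The \'etale homotopy type of a real variety}\label{sec:etale}

In this section $p=2$, $G=\Gal(\C/\R)$, and $X$ is a scheme of finite type over $\R$.

\subsection{\'Etale sections as homotopy fixed points}\label{subsec:sections}

We use the same two comparison results as \cite{Holzschuh}.

\begin{recollection}\label{rec:etale}
\leavevmode
\begin{enumerate}
\item Galois descent gives $\Et(X)\simeq\Et(X_\C)\hq G$ over $\Et(\R)=\B G$; see \cite{HHW}.
\item The generalised Riemann existence theorem gives a natural equivalence $X(\C)^\wedge\simeq\Et(X_\C)$; see \cite[Theorem 12.9]{AM} and \cite[Theorem 4.12]{Carchedi}. It is induced by the functor $V\mapsto V(\C)$ on \'etale $X_\C$-schemes, which commutes with conjugation, so it is $G$-equivariant; compare \cite{Cox}.
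\end{enumerate}
\end{recollection}

\begin{nul}\label{nul:dictionary}
By definition, $\Et(X)^\wedge_{(2)}=\Et(X_\C)^\wedge_2\hq G$.
For a profinite anima $E=\prolim_\alpha E_\alpha$ over $\B G$, the profinite anima of sections is
\[
\fMap_{\B G}(\B G,E)=\prolim_\alpha\Map_{\B G}(\B G,E_\alpha).
\]
The sections of $Y\hq G\to\B G$ are the homotopy fixed points of $Y$.
So \ref{nul:levelwise} and Recollection~\ref{rec:etale} give
\begin{align*}
\fMap_{\Et(\R)}\bigl(\Et(\R),\Et(X)\bigr)&\simeq (X(\C)^\wedge)^{\hG},\\
\fMap_{\Et(\R)}\bigl(\Et(\R),\Et(X)^\wedge_{(2)}\bigr)&\simeq (X(\C)^\wedge_2)^{\hG}.
\end{align*}
In these terms the canonical maps of the introduction are
\[
X(\R)=X(\C)^G\longrightarrow (X(\C)^\wedge)^{\hG}\longrightarrow (X(\C)^\wedge_2)^{\hG}.
\]
By naturality in $X$, the first sends a real point $a$ to the section $\Et(a)$.
\end{nul}

\subsection{Finite models}

Only the weak equivariant homotopy type of $X(\C)$ matters in \ref{nul:dictionary}, so there is no need to triangulate $X(\C)$ itself.

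\begin{lemma}\label{lem:model}
There are a finite $G$-CW complex $K$ and a $G$-map $K\to X(\C)$ such that $K\to X(\C)$ and $K^G\to X(\R)$ are weak homotopy equivalences.
\end{lemma}

\begin{proof}
Call such a $K$ a \emph{model} of $X$.
First let $X$ be closed in $\mathbf{A}^n_\R$.
By stereographic projection, $S=X(\C)\cup\{\infty\}$ is a compact semialgebraic subset of $S^{2n}\subset\R^{n+1}\times\R^n$, on which $G$ acts by $(x,y)\mapsto(x,-y)$.
The polynomial map $(x,y)\mapsto(x,(y_iy_j)_{i,j})$ identifies $S/G$ with a compact semialgebraic set.
It therefore has a finite triangulation in which $S^G$ and $\{\infty\}$ are subcomplexes \cite[Theorem 9.2.1]{BCR}.
After a barycentric subdivision, every closed simplex $\sigma\not\subset S^G$ meets $S^G$ in a proper face, possibly empty.
Then $\sigma\smallsetminus S^G$ is convex, so $S\to S/G$ is a trivial double cover over it.
Both sections extend continuously to $\sigma$ by compactness.
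Thus the triangulation lifts to a $G$-triangulation of $S$.
The space $X(\C)=S\smallsetminus\{\infty\}$ deformation retracts equivariantly onto the union of the simplices not containing $\infty$, which is a model.

Next let $X=V\cup W$ for open subschemes such that $V$, $W$ and $V\cap W$ have models.
The double mapping cylinder of $V(\C)\leftarrow (V\cap W)(\C)\to W(\C)$ maps to $X(\C)$ by a weak equivalence, and likewise on fixed points.
By the equivariant Whitehead and cellular approximation theorems \cite[Chapter I]{May}, the two inclusions lift up to $G$-homotopy to cellular $G$-maps between the models.
The double mapping cylinder of these maps is a model of $X$.

Induction on the size of an affine open cover now proves the lemma for separated $X$, where intersections of affine opens are affine.
A second such induction proves it in general, since open subschemes of an affine scheme are separated.
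\end{proof}

\section{Proof of the real (pro-\texorpdfstring{$2$}{2}) Section Conjecture}\label{sec:proofs}

\subsection{A transfer argument}\label{subsec:transfer}

Let $p$ again be any prime.
We deduce from Theorem~\ref{thm:C} its analogue for the full profinite completion.

\begin{proposition}\label{prop:full}
For a finite $G$-CW complex $K$, the map $K^G\to (K^\wedge)^{\hG}$ is an $\F_p$-equivalence.
\end{proposition}

Two standard lemmas come first.
By a \emph{finite covering} we mean a map of anima whose fibres are finite sets, possibly empty.

\begin{lemma}\label{lem:coprime}
Let $F$ be a simply connected $\pi$-finite $G$-anima whose homotopy groups have order prime to $p$.
Then $F^{\hG}\to *$ is an $\F_p$-equivalence.
\end{lemma}

\begin{proof}
We have $\HH^i(G,\pi_nF)=0$ for $i>0$.
For $n\geq2$, consider a fibre of $(\tau_{\le n}F)^{\hG}\to(\tau_{\le n-1}F)^{\hG}$.
It is nonempty, since the obstruction lies in $\HH^{n+1}(G,\pi_nF)$.
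Its $i$-th homotopy group is $\HH^{n-i}(G,\pi_nF)$, so it is a $\mathrm{K}((\pi_nF)^G,n)$.
By induction, $F^{\hG}$ is simply connected and $\pi$-finite with homotopy groups of order prime to $p$.
Now use \ref{rec:profinite}(\ref{it:serre}).
\end{proof}

\begin{lemma}\label{lem:cover}
Let $K\to Y$ be a map from an anima to a $\pi$-finite anima, and $Y'\to Y$ a finite covering.
Then $(K\times_YY')^\wedge\simeq K^\wedge\times_YY'$.
\end{lemma}

\begin{proof}
Write $K^\wedge=\prolim_\alpha Y_\alpha$ with all $Y_\alpha$ over $Y$.
Given a $\pi$-finite anima $W$, let $Q\to Y$ be the map with fibres $\Map(Y'_y,W)$.
Then $Q$ is $\pi$-finite, and $\Map(A\times_YY',W)\simeq\Map_Y(A,Q)$ for every anima $A$ over $Y$.
Hence
\begin{align*}
\Map(K^\wedge\times_YY',W)&\simeq\colim_\alpha\Map_Y(Y_\alpha,Q)\\
&\simeq\Map_Y(K,Q)\simeq\Map(K\times_YY',W).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
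By Theorem~\ref{thm:C}, the composite
\[
\HH^*((K^\wedge_p)^{\hG})\longrightarrow\HH^*((K^\wedge)^{\hG})\longrightarrow\HH^*(K^G)
\]
is bijective.
It remains to show that the second map is injective.

Write $K^\wedge=\prolim_\alpha Y_\alpha$ with $\pi$-finite $G$-anima $Y_\alpha$.
Let $Y$ be one of them, and let $c\in\HH^*(Y^{\hG})$ be a class that vanishes on $K^G$.
We may assume that all $Y_\alpha$ lie over $Y$, and we must show that $c$ vanishes on some $Y_\alpha^{\hG}$.
The anima $Y^{\hG}$ has finitely many components.
Multiplying by the corresponding idempotents, we may assume that $c$ is supported on the component of a single section $s\colon\B G\to Y\hq G$.

\emph{Step 1: a Sylow covering.}
Let $\Gamma$ and $E$ be the fundamental group and the universal cover of the component of $Y\hq G$ through which $s$ factors.
Choose a Sylow $p$-subgroup $P\subset\Gamma$ containing $s_*(G)$.
Let $E\to E_{(p)}$ be the functorial $p$-localisation \cite[Chapter V]{BK}, which projects each homotopy group onto its $p$-primary part.
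Define $G$-anima and $G$-maps $Y\leftarrow Y'\to Y''$ by taking fibres over $\B G$ in
\[
Y\hq G\longleftarrow E\hq P\longrightarrow E_{(p)}\hq P ,
\]
where the last two terms map to $\B G$ through $\B P$.
Then $Y''$ is $p$-finite, and $Y'\to Y$ is a finite covering.
So $Y'^{\hG}\to Y^{\hG}$ is a finite covering as well.
Its fibre over $s$ is the set of fixed points of $s_*(G)$ on $\Gamma/P$.
The cardinality of this set is congruent to $[\Gamma:P]$ modulo $p$, hence prime to $p$.

The fibres of $Y'\to Y''$ are those of $E\to E_{(p)}$.
Thus every fibre of $Y'^{\hG}\to Y''^{\hG}$ has the form $F^{\hG}$ with $F$ as in Lemma~\ref{lem:coprime}, and this map is an $\F_p$-equivalence.
In particular, the pullback of $c$ to $Y'^{\hG}$ comes from a class $c''\in\HH^*(Y''^{\hG})$.

\emph{Step 2: vanishing on the covering.}
The pullback $K'=K\times_YY'$ is represented by a finite covering space of $K$ to which the action lifts.
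Lifting cells makes it a finite $G$-CW complex.
Since $Y''$ is $p$-finite, the $G$-map $K'^\wedge\to Y''$ factors through $(K')^\wedge_p$.
This gives maps
\[
K'^G\longrightarrow (K'^\wedge)^{\hG}\longrightarrow ((K')^\wedge_p)^{\hG}\longrightarrow Y''^{\hG}.
\]
The class $c''$ vanishes on $K'^G$, because $c$ vanishes on $K^G$.
By Theorem~\ref{thm:C} for $K'$, it vanishes on $((K')^\wedge_p)^{\hG}$.
Hence $c$ vanishes on $(K'^\wedge)^{\hG}$.

\emph{Step 3: transfer.}
By Lemma~\ref{lem:cover},
\[
(K'^\wedge)^{\hG}\simeq\prolim_\alpha\,\bigl(Y_\alpha^{\hG}\times_{Y^{\hG}}Y'^{\hG}\bigr).
\]
So for some $\alpha$, the class $c$ vanishes on the finite covering $Y_\alpha^{\hG}\times_{Y^{\hG}}Y'^{\hG}$ of $Y_\alpha^{\hG}$.
By Step 1, this covering has degree prime to $p$ over the support of the pullback of $c$ to $Y_\alpha^{\hG}$.
Pullback followed by transfer is multiplication by the degree.
Therefore $c$ vanishes on $Y_\alpha^{\hG}$.
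\end{proof}

\subsection{Proofs of Theorems A and B}

Let $p=2$ and $G=\Gal(\C/\R)$, and choose $K\to X(\C)$ as in Lemma~\ref{lem:model}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \ref{nul:dictionary}, the map in question is $(K^G)^\wedge_2\to(K^\wedge_2)^{\hG}$.
It is an equivalence by Theorem~\ref{thm:C}.
The assertion about $\pi_0$ follows from \ref{rec:profinite}(\ref{it:pi0}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \ref{nul:dictionary}, the map in question is the $2$-profinite completion of $K^G\to(K^\wedge)^{\hG}$.
It is an equivalence by Proposition~\ref{prop:full} and \ref{rec:profinite}(\ref{it:whitehead}).
The assertion about $\pi_0$ again follows from \ref{rec:profinite}(\ref{it:pi0}).
\end{proof}

\begin{remark}
In Theorem~\ref{thm:B} the anima of sections is completed as a \emph{profinite} anima.
This is also how it is treated in the proof of \cite[Theorem B]{Holzschuh}, although the notation of that statement does not display the profinite structure.
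The structure cannot be forgotten before completing.
To see this, let $X$ be the complement of two real points in $\mathbf{A}^2_\R$, so that $X(\R)\simeq S^1\vee S^1$ and $X(\C)\simeq S^3\vee S^3$.
As $X(\C)$ is simply connected, $X(\C)^\wedge$ is the product of its $\ell$-profinite completions.
By Theorem~\ref{thm:A}, the underlying anima of $(X(\C)^\wedge)^{\hG}$ then has as a retract the classifying anima of the free pro-$2$ group of rank two, regarded as a discrete group.
This has nonzero $\HH^2$ by \cite{IM}, whereas $\HH^2(X(\R))=0$.
\end{remark}

\end{document}
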